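\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bc}{B^{\sigma_c}_{2,1}}

\begin{document}
\begin{center}
{\large\bf A short proof of the optimal decay estimates in critical Besov spaces for dissipative balance laws}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
We give a short proof of the theorem of Xu and Kawashima on the decay of small solutions to partially dissipative balance laws in $\R^n$, $n\geq3$, with data in $B^{1+n/2}_{2,1}\cap\dot B^{-s}_{2,\infty}$. In the conservative variables, one time-dependent norm of the solution satisfies a linear Volterra inequality whose kernel is small, integrable and independent of $s$. All the decay estimates follow from this inequality. The argument needs no smallness of the $\dot B^{-s}_{2,\infty}$ norm, and it extends the range $0<s\leq n/2$ to $0<s\leq 1+n/2$. The damped compressible Euler equations serve as an application.
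\end{abstract}

\section{Introduction}
This paper concerns the large-time behavior of the system of balance laws
\begin{equation}\label{sys}
U_t+\sum_{j=1}^nF^j(U)_{x_j}=G(U)
\end{equation}
with the initial condition
\begin{equation}\label{data}
U(0,x)=U_0(x),\qquad x\in\R^n\quad(n\geq3).
\end{equation}
The unknown $U$ ranges in an open convex set $\cO_U\subset\R^N$, on which $F^j$ and $G$ are smooth. The source acts on only some of the components, as friction does in gas dynamics. The other components can be damped only through their coupling with these.

The relevant coupling condition, written [SK] below, goes back to \textsc{Umeda, Kawashima} \& \textsc{Shizuta} \cite{UKS} and \textsc{Shizuta} \& \textsc{Kawashima} \cite{SK}. Under this condition and an entropy assumption, small global solutions were constructed in Sobolev spaces by \textsc{Hanouzet} \& \textsc{Natalini} \cite{HN} and \textsc{Yong} \cite{Y}. Their decay rates were found by \textsc{Bianchini, Hanouzet} \& \textsc{Natalini} \cite{BHN} and \textsc{Kawashima} \& \textsc{Yong} \cite{KY2}.

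\textsc{Xu} \& \textsc{Kawashima} \cite{XK1} lowered the regularity to the critical space $\Bc$, $\sigma_c=1+n/2$. In \cite{XK2} they showed that, for data which are also small in $\dot B^{-s}_{2,\infty}$ with $0<s\leq n/2$, the derivatives of order $\ell\leq n/2$ decay like $t^{-(s+\ell)/2}$, and that the damped part gains a factor $t^{-1/2}$. Their proof works with a quasilinear normal form. It couples three families of norms in a nonlinear bootstrap, and it estimates the nonlinear terms by fractional Gagliardo--Nirenberg inequalities in several ranges of $s$. They treated the one-dimensional problem in \cite{XK3}.

Two other approaches have appeared since. \textsc{Crin-Barat} \& \textsc{Danchin} \cite{CBD} (see also the survey \cite{D}) combine frequency-localized Lyapunov functionals with a damped mode, and propagate the negative norm in the manner of \textsc{Guo} \& \textsc{Wang} \cite{GW}. They obtain the above rates for $\ell\leq n/2-1$, and for $\ell\leq n/2$ under further structural assumptions. \textsc{Shou, Xu} \& \textsc{Zhang} \cite{SXZ} compare the solution with the linearized one in hybrid $L^p$--$L^2$ spaces, and they also obtain lower bounds. Both works allow weaker low-frequency assumptions than \cite{XK2}. In particular, they already dispense with the smallness of the negative norm.

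Our aim is a direct proof of the full theorem of \cite{XK2}. Let $\bar U$ be the equilibrium, $u=U-\bar U$ and $\delta=\|u(0)\|_{\Bc}$. We show that
$$
\mathcal N(t)=\|u(t)\|_{L^2}+(1+t)^{n/4}\|u(t)\|_{\dot B^{n/2}_{2,1}}
$$
satisfies
\begin{equation}\label{volterra}
\mathcal N(t)\leq\mathcal N_{\rm lin}(t)+C\delta\int_0^t(1+t-\tau)^{-\sigma_c/2}\mathcal N(\tau)\,d\tau ,
\end{equation}
where $\mathcal N_{\rm lin}$ is the same quantity for the linearized problem. The kernel is integrable because $n\geq3$. Hence $\mathcal N$ inherits from $\mathcal N_{\rm lin}$ every algebraic rate up to $\sigma_c/2$, and this is essentially the whole proof.

The paper is arranged as follows. Sect.~\ref{sec:2} contains the assumptions and the main results, and Sect.~\ref{sec:3} the facts on Besov spaces that we need. The linearized system is treated in Sect.~\ref{sec:4}. In Sect.~\ref{sec:5} we prove (\ref{volterra}) and the main theorem, which is applied to the damped Euler equations in Sect.~\ref{sec:6}. Appendix A reproves the classical pointwise bound for the linearized system. Appendix B gives an example concerning the choice of the damped variable.

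\section{Entropy, [SK] condition and main results}\label{sec:2}
The assumptions are those of \cite{XK2}. Put
$$
\cM=\{\psi\in\R^N:(\psi,G(U))=0\ \text{ for all }U\in\cO_U\},\qquad
\mathcal E=\{U\in\cO_U:G(U)=0\}.
$$
Let $\cP$ be the orthogonal projection onto $\cM$, and fix $\bar U\in\mathcal E$.

\subsection{Entropy and symmetrization}
\begin{defn}[\cite{KY}]\label{def:entropy}
A smooth function $\eta$ on $\cO_U$, with gradient $W=(D\eta)^\top$, is an entropy for (\ref{sys}) if
\begin{itemize}
\item[(i)] $D^2\eta$ is positive definite on $\cO_U$;
\item[(ii)] the matrices $DF^j(D^2\eta)^{-1}$ are symmetric on $\cO_U$;
\item[(iii)] $\mathcal E=\{U\in\cO_U:W(U)\in\cM\}$;
\item[(iv)] on $\mathcal E$, the matrix $DG(D^2\eta)^{-1}$ is symmetric and nonpositive, with kernel $\cM$.
\end{itemize}
\end{defn}

We assume that an entropy exists, and we write
$$
H=D^2\eta(\bar U),\qquad A^j=DF^j(\bar U),\qquad A(\xi)=\sum_{j=1}^n\xi_jA^j,\qquad B=-DG(\bar U).
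$$
By (ii) and (iv), the matrices $A^j$ and $B$ are self-adjoint for the inner product $\langle a,b\rangle=(Ha,b)$. Moreover $B\geq0$ for this inner product, and
\begin{equation}\label{kerran}
\ker B=H^{-1}\cM,\qquad \operatorname{ran}B=\cM^\perp .
\end{equation}
The normal variable of \cite{KY2,XK2} is $V=\cP U+(I-\cP)W(U)$. Its damped part $(I-\cP)V=(I-\cP)W(U)$ vanishes exactly on $\mathcal E$.

\subsection{[SK] condition}
\begin{defn}\label{def:SK}
The [SK] condition holds at $\bar U$ if, for every $\omega\in\mathbb S^{n-1}$, no eigenvector of $A(\omega)$ lies in $\ker B$.
\end{defn}

In \cite{XK2} this condition is written in the variable $V$. With $J=D_VW$ evaluated at the equilibrium, it requires that $J^\top(\lambda+A(\omega))H^{-1}J\phi=0$, with $\lambda\in\R$ and $\phi\in\cM$, imply $\phi=0$. The matrix $J$ is invertible and $(I-\cP)J=I-\cP$, so $J\cM=\cM$. By (\ref{kerran}), the substitution $\psi=H^{-1}J\phi$ shows that the two formulations agree.

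\subsection{Main results}
The solutions under study are provided by the following existence theorem. We quote only the part of it that we use.

\begin{thm}[\cite{XK1}]\label{thm:exist}
Assume that (\ref{sys}) has an entropy and satisfies the [SK] condition at $\bar U$. There are $\delta_0,C_0>0$ such that, if $\delta:=\|U_0-\bar U\|_{\Bc}\leq\delta_0$, then (\ref{sys})--(\ref{data}) has a unique global classical solution, with
$$
U-\bar U\in\mathcal C([0,\infty);\Bc)\cap\mathcal C^1([0,\infty);B^{\sigma_c-1}_{2,1})
$$
and
\begin{equation}\label{unif}
\sup_{t\geq0}\|U(t)-\bar U\|_{\Bc}\leq C_0\delta .
\end{equation}
\end{thm}

Let $\Lambda^\ell$ be the Fourier multiplier $|\xi|^\ell$. For $0\leq\ell\leq m$, put
$$
X^{m,\ell}=B^{m-\ell}_{2,1}\quad\text{if }\ell<m,\qquad X^{m,m}=\dot B^0_{2,1},
$$
and let $X_1=X^{\sigma_c-1,\ell}$ and $X_2=X^{\sigma_c-2,\ell}$.

\begin{thm}\label{thm:main}
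There is $\delta_1\in(0,\delta_0]$, depending only on the system and on $\bar U$, with the following property. Let $U$ be the solution of Theorem \ref{thm:exist} with $\delta\leq\delta_1$. Suppose that, for some $0<s\leq 1+n/2$,
$$
E_0:=\|U_0-\bar U\|_{\Bc\cap\dot B^{-s}_{2,\infty}}<\infty .
$$
Then
\begin{align}
\|\Lambda^\ell[U(t)-\bar U]\|_{X_1}&\lesssim E_0(1+t)^{-\frac{s+\ell}2},&&0\leq\ell\leq\sigma_c-1,\label{main1}\\
\|\Lambda^\ell(I-\cP)V(t)\|_{X_2}&\lesssim E_0(1+t)^{-\frac{s+\ell+1}2},&&0\leq\ell\leq\sigma_c-2,\label{main2}
\end{align}
with constants independent of $t$, $\ell$ and $U_0$. The estimate (\ref{main2}) also holds with $(I-\cP)U$ in place of $(I-\cP)V$, provided that
\begin{equation}\label{flat}
\bar U\in\cM\quad\text{and}\quad\ker B=\cM .
\end{equation}
\end{thm}

\begin{rem}\label{rem:UV}
Theorem 2.4 of \cite{XK2} is the case where $s\leq n/2$ and $E_0$ is small. Its second estimate is printed for $(I-\cP)U$, while the estimate derived in \cite[Proposition 5.1]{XK2} concerns $(I-\cP)V$. The two are linked in Sect.~2.1 of that paper by identifying $\bar V\in\cM$ with $\bar U\in\cM$, that is, by taking $\mathcal E=\cM\cap\cO_U$. In that case $\cM\subset\ker B$, and (\ref{flat}) follows because the dimensions are equal. So Theorem \ref{thm:main} contains both versions. Without a condition such as (\ref{flat}), the estimate for $(I-\cP)U$ is false; see Appendix B.
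\end{rem}

The rates for Lebesgue spaces follow. Write $\gamma_{p,r}=\frac n2(\frac1p-\frac1r)$.

\begin{cor}\label{cor:Lp}
Let $\delta\leq\delta_1$, $1\leq p<2$ and $\widetilde E_0:=\|U_0-\bar U\|_{\Bc\cap L^p}<\infty$. Then (\ref{main1})--(\ref{main2}) hold with $s=2\gamma_{p,2}$ and with $\widetilde E_0$ in place of $E_0$. Moreover, for $2\leq r\leq\infty$ and $k\geq0$,
\begin{align*}
\|\Lambda^k[U(t)-\bar U]\|_{L^r}&\lesssim\widetilde E_0(1+t)^{-\gamma_{p,r}-\frac k2}&&\text{if }k+2\gamma_{2,r}\leq\sigma_c-1,\\
\|\Lambda^k(I-\cP)V(t)\|_{L^r}&\lesssim\widetilde E_0(1+t)^{-\gamma_{p,r}-\frac{k+1}2}&&\text{if }k+2\gamma_{2,r}\leq\sigma_c-2 .
\end{align*}
Under (\ref{flat}), $V$ may again be replaced by $U$.
\end{cor}

\begin{rem}
Several ingredients of the proof are known. The conservative form with quadratic remainders, and the faster decay of the semigroup on $\cM^\perp$, are used in \cite{BHN,KY2,XK3}; see also \cite{SXZ}. We obtain the faster decay from one variation-of-constants formula. The dyadic summation in Proposition \ref{prop:lin} follows \cite{SS,XK2}, and the treatment of the damped part as an ordinary differential equation follows \cite{XK2}. The endpoint $s=1+n/2$ is the analogue of \textsc{Wiegner}'s threshold for the Navier--Stokes equations \cite{W}.

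What we add is the reduction to the single linear inequality (\ref{volterra}). It uses nothing about the solution beyond the equation and (\ref{unif}). In particular, no nonlinear energy or commutator estimate, no propagation of a negative norm and no continuity argument is needed.
\end{rem}

\noindent\textbf{Notations.} We write $f\lesssim g$ for $f\leq Cg$. The constants $C,c>0$ may change from line to line. They may depend on the system, on $\bar U$ and on the exponents, but not on time or on the data. The norm of an intersection of spaces is the sum of the norms.

\section{Littlewood--Paley theory and Besov spaces}\label{sec:3}
Let $\dot\Delta_q=\varphi(2^{-q}D)$, $q\in\mathbb Z$, be a smooth dyadic partition of unity, with $\varphi$ supported in $\{3/4\leq|\xi|\leq8/3\}$. Put $\Delta_q=\dot\Delta_q$ for $q\geq0$ and $\Delta_{-1}=I-\sum_{q\geq0}\dot\Delta_q$. All functions below belong to $L^2$, and
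$$
\|f\|_{\dot B^\sigma_{2,r}}=\big\|(2^{q\sigma}\|\dot\Delta_qf\|_{L^2})_{q\in\mathbb Z}\big\|_{l^r},\qquad
\|f\|_{B^\sigma_{2,1}}=\sum_{q\geq-1}2^{q\sigma}\|\Delta_qf\|_{L^2}.
$$
For $\sigma>0$ we have $B^\sigma_{2,1}=L^2\cap\dot B^\sigma_{2,1}$. Bernstein's inequality gives
\begin{equation}\label{emb}
\|f\|_{L^2}\leq\|f\|_{\dot B^0_{2,1}},\qquad
\|f\|_{L^\infty}\lesssim\|f\|_{\dot B^{n/2}_{2,1}},\qquad
\|f\|_{\dot B^{-2\gamma_{p,2}}_{2,\infty}}\lesssim\|f\|_{L^p}
\end{equation}
for $1\leq p\leq2$. We also use the two standard Moser estimates (see \cite[Chapter 2]{BCD} and \cite[Chapter 5]{RS}). If $\sigma>0$ and $h$ is a smooth function on $\R^N$ with $h(0)=0$, then
\begin{align}
\|fg\|_{B^\sigma_{2,1}}&\lesssim\|f\|_{L^\infty}\|g\|_{B^\sigma_{2,1}}+\|g\|_{L^\infty}\|f\|_{B^\sigma_{2,1}},\label{prod}\\
\|h(f)\|_{B^\sigma_{2,1}}&\leq C(\sigma,h,\|f\|_{L^\infty})\|f\|_{B^\sigma_{2,1}},\label{comp}
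\end{align}
where the last constant is nondecreasing in $\|f\|_{L^\infty}$.

Fix $r_0>0$ such that the closed ball of radius $r_0$ about $\bar U$ lies in $\cO_U$. A \emph{remainder} is a map $Q$ that is smooth near $\{|u|\leq r_0\}$ and satisfies $Q(0)=0$ and $DQ(0)=0$.

\begin{lem}\label{lem:quad}
If $Q$ is a remainder and $\|u\|_{L^\infty}\leq r_0$, then
$$
\|Q(u)\|_{L^1}\lesssim\|u\|_{L^2}^2,\qquad
\|Q(u)\|_{\Bc}\lesssim\|u\|_{\Bc}\|u\|_{\dot B^{n/2}_{2,1}} .
$$
\end{lem}
\begin{proof}
By Taylor's formula, $Q(u)=\sum_ku_kh_k(u)$ with $h_k$ smooth and $h_k(0)=0$. Thus $|h_k(u)|\lesssim|u|$, which gives the first bound. By (\ref{prod}) and (\ref{comp}), $\|Q(u)\|_{\Bc}\lesssim\|u\|_{\Bc}\|u\|_{L^\infty}$, and (\ref{emb}) gives the second.
\end{proof}

For $m>0$ and $t\geq0$, define
$$
\|f\|_{m,t}=\|f\|_{L^2}+(1+t)^{m/2}\|f\|_{\dot B^m_{2,1}} .
$$
This norm controls all the norms in Theorem \ref{thm:main}.

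\begin{lem}\label{lem:interp}
Uniformly for $0\leq\ell\leq m$ and $t\geq0$,
$$
\|\Lambda^\ell f\|_{L^2}+\|\Lambda^\ell f\|_{X^{m,\ell}}\lesssim(1+t)^{-\ell/2}\|f\|_{m,t}.
$$
\end{lem}
\begin{proof}
H\"older's inequality in $\xi$ gives
$$
\|\Lambda^\ell f\|_{L^2}\leq\|f\|_{L^2}^{1-\ell/m}\|\Lambda^mf\|_{L^2}^{\ell/m}\lesssim(1+t)^{-\ell/2}\|f\|_{m,t}.
$$
This also bounds the block $\Delta_{-1}$. The other blocks in $\|\Lambda^\ell f\|_{X^{m,\ell}}$ contribute at most $C\|f\|_{\dot B^m_{2,1}}\leq C(1+t)^{-m/2}\|f\|_{m,t}$.
\end{proof}

\section{Pointwise estimates for the linearized system}\label{sec:4}
Let $\cG(t)$ be the semigroup of $u_t+\sum_jA^ju_{x_j}+Bu=0$. Its symbol is $e^{t\Phi(\xi)}$, where $\Phi(\xi)=-iA(\xi)-B$. Since $B$ is self-adjoint and nonnegative, there is $\mu>0$ such that
\begin{equation}\label{eB}
|e^{-tB}B|\lesssim e^{-\mu t}.
\end{equation}

\begin{lem}\label{lem:point}
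Let $\nu(\xi)=\min\{1,|\xi|^2\}$. For $t\geq0$ and $\xi\in\R^n$,
\begin{align}
|e^{t\Phi(\xi)}|&\lesssim e^{-c\nu(\xi)t},\label{pt1}\\
|e^{t\Phi(\xi)}B|&\lesssim e^{-ct}+|\xi|e^{-c\nu(\xi)t}.\label{pt2}
\end{align}
\end{lem}
\begin{proof}
The bound (\ref{pt1}) is classical \cite{UKS,SK}, and we include a proof in Appendix A. We may assume that $c\leq\mu/2$ in it. Variation of constants gives
$$
e^{t\Phi(\xi)}B=e^{-tB}B-i\int_0^te^{(t-\tau)\Phi(\xi)}A(\xi)\,e^{-\tau B}B\,d\tau .
$$
By (\ref{eB}) and (\ref{pt1}), the integrand is $O(|\xi|e^{-c\nu(\xi)t}e^{-\mu\tau/2})$, and (\ref{pt2}) follows.
\end{proof}

Thus a factor $B$ is as good as a derivative. Accordingly we put
$$
\cD_0=B,\qquad \cD_j=\partial_{x_j}\quad(1\leq j\leq n).
$$

\begin{prop}\label{prop:lin}
Let $a\geq0$, $0\leq\ell\leq n/2$ and $a+\ell>0$. Then, for $0\leq j\leq n$,
\begin{align}
\|\cG(t)f\|_{\dot B^\ell_{2,1}}&\lesssim(1+t)^{-\frac{a+\ell}2}\|f\|_{\dot B^{-a}_{2,\infty}\cap\Bc},\label{lin1}\\
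\|\cG(t)\cD_jf\|_{\dot B^\ell_{2,1}}&\lesssim(1+t)^{-\frac{a+\ell+1}2}\|f\|_{\dot B^{-a}_{2,\infty}\cap\Bc}.\label{lin2}
\end{align}
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:point} and Plancherel's theorem to each block $\dot\Delta_q$.

\underline{\textit{Case 1} ($q\geq0$).} Both symbols are $O(2^qe^{-ct})$. Since $\ell+1\leq\sigma_c$, these blocks contribute at most $Ce^{-ct}\|f\|_{\Bc}$.

\underline{\textit{Case 2} ($q<0$).} The symbols are $O(e^{-c4^qt})$ and $O(e^{-ct}+2^qe^{-c4^qt})$ respectively, and $\|\dot\Delta_qf\|_{L^2}\leq2^{qa}\|f\|_{\dot B^{-a}_{2,\infty}}$. For $b>0$, the sum $\sum_{q\in\mathbb Z}(2^qx)^be^{-c(2^qx)^2}$ is bounded uniformly in $x>0$. Taking $x=\sqrt{1+t}$, we get
$$
\sum_{q<0}2^{qb}e^{-c4^qt}\leq e^c\sum_{q<0}2^{qb}e^{-c4^q(1+t)}\lesssim(1+t)^{-b/2}.
$$
We use this with $b=a+\ell$ for (\ref{lin1}) and with $b=a+\ell+1$ for (\ref{lin2}). The term $e^{-ct}$ is harmless because $\sum_{q<0}2^{q(a+\ell)}<\infty$.
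\end{proof}

\section{Decay estimates for the nonlinear system}\label{sec:5}
Let $u=U-\bar U$ and $u_0=U_0-\bar U$. By (\ref{unif}), we may choose $\delta_1$ so that $\|u(t)\|_{L^\infty}\leq r_0$ for all $t$.

The remainder $G(\bar U+u)+Bu$ takes values in $\cM^\perp=\operatorname{ran}B$. Applying a linear right inverse of $B$, we write it as $BQ^0(u)$ with a remainder $Q^0$. For $1\leq j\leq n$, let $Q^j(u)=F^j(\bar U)+A^ju-F^j(\bar U+u)$. Then (\ref{sys}) becomes
\begin{equation}\label{equ}
u_t+\sum_{j=1}^nA^ju_{x_j}+Bu=\sum_{j=0}^n\cD_jQ^j(u).
\end{equation}
Since $u\in\mathcal C([0,\infty);H^1)\cap\mathcal C^1([0,\infty);L^2)$, Duhamel's formula holds:
\begin{equation}\label{duh}
u(t)=\cG(t)u_0+\sum_{j=0}^n\int_0^t\cG(t-\tau)\cD_jQ^j(u(\tau))\,d\tau .
\end{equation}

We shall use the elementary inequality
\begin{equation}\label{conv}
\int_0^t(1+t-\tau)^{-b}(1+\tau)^{-\gamma}d\tau\leq\frac{2^{b+1}}{b-1}(1+t)^{-\gamma}\qquad(b>1,\ 0\leq\gamma\leq b).
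\end{equation}
To see it, let $x\leq y$ be the two numbers $1+\tau$ and $1+t-\tau$. The integrand is at most $x^{-b}y^{-\gamma}$, while $y\geq(1+t)/2$ and $\int_0^tx^{-b}d\tau\leq2/(b-1)$.

\begin{prop}\label{prop:u}
Under the assumptions of Theorem \ref{thm:main},
$$
\mathcal N(t):=\|u(t)\|_{n/2,t}\lesssim E_0(1+t)^{-s/2}.
$$
\end{prop}
\begin{proof}
Put $\beta=\sigma_c/2=n/4+1/2$, so that $\beta>1$ and $s/2\leq\beta$.

\noindent\underline{\textit{Step 1.}} Let $0\leq\tau\leq t$ and $g=\cG(t-\tau)\cD_jf$. We apply (\ref{lin2}) with $(a,\ell)=(\frac n2,0)$, $(\frac n2,\frac n2)$ and $(0,\frac n2)$. Together with (\ref{emb}), this gives
\begin{align*}
\|g\|_{L^2}+(1+t-\tau)^{n/4}\|g\|_{\dot B^{n/2}_{2,1}}&\lesssim(1+t-\tau)^{-\beta}\|f\|_{L^1\cap\Bc},\\
\|g\|_{\dot B^{n/2}_{2,1}}&\lesssim(1+t-\tau)^{-\beta}\|f\|_{\Bc}.
\end{align*}
Multiply the second line by $(1+\tau)^{n/4}$ and add it to the first. Since $(1+t)^{n/4}\lesssim(1+t-\tau)^{n/4}+(1+\tau)^{n/4}$, we obtain
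\begin{equation}\label{key}
\|g\|_{n/2,t}\lesssim(1+t-\tau)^{-\beta}\Big(\|f\|_{L^1}+(1+\tau)^{n/4}\|f\|_{\Bc}\Big).
\end{equation}

\noindent\underline{\textit{Step 2.}} Take $f=Q^j(u(\tau))$. By Lemma \ref{lem:quad} and (\ref{unif}),
$$
\|f\|_{L^1}\lesssim\delta\|u(\tau)\|_{L^2},\qquad\|f\|_{\Bc}\lesssim\delta\|u(\tau)\|_{\dot B^{n/2}_{2,1}} .
$$
So the bracket in (\ref{key}) is at most $C\delta\mathcal N(\tau)$, and (\ref{duh}) yields
\begin{equation}\label{V}
\mathcal N(t)\leq\|\cG(t)u_0\|_{n/2,t}+C_1\delta\int_0^t(1+t-\tau)^{-\beta}\mathcal N(\tau)\,d\tau ,
\end{equation}
with $C_1$ independent of $s$. This is (\ref{volterra}).

\noindent\underline{\textit{Step 3.}} By (\ref{lin1}) with $(a,\ell)=(s,0)$ and $(s,\frac n2)$, the first term on the right of (\ref{V}) is at most $CE_0(1+t)^{-s/2}$. For each $T>0$, the number $M=\sup_{t\leq T}(1+t)^{s/2}\mathcal N(t)$ is finite by (\ref{unif}). From (\ref{V}) and (\ref{conv}),
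$$
M\leq CE_0+\frac{2^{\beta+1}}{\beta-1}\,C_1\delta M .
$$
Choose $\delta_1$ so that the coefficient of $M$ on the right is at most $1/2$. Then $M\leq2CE_0$ for every $T$.
\end{proof}

No further smallness is needed for the damped part. We treat all its versions at once.

\begin{prop}\label{prop:damped}
Let $\Theta$ be a smooth map on $\cO_U$ such that $\Theta(\bar U)=0$ and $D\Theta(\bar U)$ vanishes on $\ker B$. Under the assumptions of Theorem \ref{thm:main},
$$
\|\Theta(U(t))\|_{n/2-1,t}\lesssim E_0(1+t)^{-\frac{s+1}2}.
$$
\end{prop}
\begin{proof}
We must show that $\|\Theta(U(t))\|_Y\lesssim E_0(1+t)^{-\gamma}$ for the two pairs
$$
(Y,\gamma)=\Big(L^2,\frac{s+1}2\Big)\quad\text{and}\quad(Y,\gamma)=\Big(\dot B^{n/2-1}_{2,1},\frac s2+\frac n4\Big).
$$
In both cases $B^{\sigma_c-1}_{2,1}\hookrightarrow Y$ and $\gamma\leq s/2+n/4$. By Proposition \ref{prop:u} and Lemma \ref{lem:interp} with $\ell=1$,
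$$
\|\nabla u(t)\|_Y\lesssim E_0(1+t)^{-\gamma}.
$$
By Lemma \ref{lem:quad}, (\ref{unif}) and Proposition \ref{prop:u}, every remainder $Q$ satisfies
\begin{equation}\label{Qfast}
\|Q(u(t))\|_{\Bc}\lesssim\|u(t)\|_{\dot B^{n/2}_{2,1}}\lesssim E_0(1+t)^{-\gamma}.
\end{equation}
Hence (\ref{equ}) reads $u_t+Bu=h$ with $\|h(t)\|_Y\lesssim E_0(1+t)^{-\gamma}$. We solve this ordinary differential equation, multiply by $B$ and use (\ref{eB}):
$$
\|Bu(t)\|_Y\lesssim e^{-\mu t}\|u_0\|_Y+\int_0^te^{-\mu(t-\tau)}\|h(\tau)\|_Y\,d\tau\lesssim E_0(1+t)^{-\gamma}.
$$
The last step is (\ref{conv}) with a large $b$. Finally, the assumptions on $\Theta$ mean that $\Theta(U)=KBu+Q(u)$ for a constant matrix $K$ and a remainder $Q$. The term $Q(u)$ is bounded by (\ref{Qfast}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:u} and Lemma \ref{lem:interp} with $m=n/2=\sigma_c-1$ give (\ref{main1}).

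The map $\Theta=(I-\cP)W$ vanishes at $\bar U$ by Definition \ref{def:entropy}(iii). Its derivative $(I-\cP)H$ vanishes on $\ker B$ by (\ref{kerran}). Under (\ref{flat}), the map $\Theta(U)=(I-\cP)U$ has the same two properties. In both cases, Proposition \ref{prop:damped} and Lemma \ref{lem:interp} with $m=n/2-1=\sigma_c-2$ give (\ref{main2}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
The first claim follows from the last inequality in (\ref{emb}). For the others, let $\ell=k+2\gamma_{2,r}\leq m$. By Propositions \ref{prop:u} and \ref{prop:damped}, it suffices to show that
$$
\|\Lambda^kf\|_{L^r}\lesssim(1+t)^{-\ell/2}\|f\|_{m,t}.
$$
This is trivial if $\ell=0$. If $\ell>0$, Bernstein's inequality bounds the left side by $C\sum_q2^{q\ell}\|\dot\Delta_qf\|_{L^2}$. The terms with $2^q\leq(1+t)^{-1/2}$ contribute at most $C(1+t)^{-\ell/2}\|f\|_{L^2}$, and the others at most $C(1+t)^{(m-\ell)/2}\|f\|_{\dot B^m_{2,1}}$.
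\end{proof}

\section{Applications}\label{sec:6}
Consider the damped compressible Euler equations in $\R^3$, for the density $\rho>0$ and the momentum $\mathbf m$:
\begin{equation}\label{euler}
\rho_t+\nabla\cdot\mathbf m=0,\qquad
\mathbf m_t+\nabla\cdot\Big(\frac{\mathbf m\otimes\mathbf m}{\rho}\Big)+\nabla p(\rho)=-\mathbf m ,
\end{equation}
where $p$ is smooth and $p'>0$. The entropy and [SK] conditions at $\bar U=(\bar\rho,0)$, $\bar\rho>0$, are verified in \cite{XK1}. Here $\mathcal E=\cM\cap\cO_U=\{\mathbf m=0\}$, so (\ref{flat}) holds, and Theorem \ref{thm:main} takes the following form.

\begin{thm}
Let $(\rho_0-\bar\rho,\mathbf m_0)$ be sufficiently small in $B^{5/2}_{2,1}$, and let its norm $E_0$ in $B^{5/2}_{2,1}\cap\dot B^{-s}_{2,\infty}$ be finite for some $0<s\leq5/2$. Then the global solution of (\ref{euler}) satisfies
\begin{align*}
\|\Lambda^\ell(\rho-\bar\rho,\mathbf m)(t)\|_{X_1}&\lesssim E_0(1+t)^{-\frac{s+\ell}2},&&0\leq\ell\leq3/2,\\
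\|\Lambda^\ell\mathbf m(t)\|_{X_2}&\lesssim E_0(1+t)^{-\frac{s+\ell+1}2},&&0\leq\ell\leq1/2 .
\end{align*}
\end{thm}

\section{Appendix A (the pointwise bound)}
We prove (\ref{pt1}) directly from Definition \ref{def:SK}. The passage from observability of the undamped flow to decay of the damped flow is the argument of \textsc{Haraux} \cite{H}. The link between [SK] and observability is discussed by \textsc{Beauchard} \& \textsc{Zuazua} \cite{BZ}.

In this section $|\cdot|$ is the norm of $\langle\cdot,\cdot\rangle$, extended to $\mathbb C^N$. Thus $e^{-itA(\xi)}$ is unitary and $e^{t\Phi(\xi)}$ is a contraction for $t\geq0$. In particular, we may assume that $\xi\neq0$.

\noindent\underline{\textit{Step 1.}} There is $c_0>0$ such that
\begin{equation}\label{obs}
\int_0^1|Be^{-i\theta A(\omega)}v|^2d\theta\geq c_0|v|^2\qquad(\omega\in\mathbb S^{n-1},\ v\in\mathbb C^N).
\end{equation}
By compactness, it suffices to show that the integral vanishes only for $v=0$. Decompose $v=\sum v_k$ along the eigenspaces of $A(\omega)$, with distinct eigenvalues $\lambda_k$. If $\sum e^{-i\theta\lambda_k}Bv_k=0$ on $[0,1]$, then every $Bv_k$ is zero. The [SK] condition, applied to the real and imaginary parts of $v_k$, gives $v_k=0$.

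\noindent\underline{\textit{Step 2.}} Let $T=1+1/|\xi|$, $y(t)=e^{t\Phi(\xi)}v$ and $z(t)=e^{-itA(\xi)}v$. Write $\|\cdot\|$ for the norm of $L^2(0,T)$. The interval $[0,T]$ contains at least $T|\xi|/2$ disjoint open intervals of length $1/|\xi|$. Applying (\ref{obs}) on each of them, we get
$$
\|Bz\|^2\geq c_0T|v|^2/2 .
$$
Variation of constants gives $|y(t)-z(t)|\leq\int_0^T|By|\,d\tau\leq T^{1/2}\|By\|$ on $[0,T]$. Hence $\|Bz\|\leq(1+|B|T)\|By\|\lesssim T\|By\|$, and so $\|By\|^2\geq c|v|^2/T$. Since $|By|^2\leq|B|\langle By,y\rangle$,
$$
|v|^2-|y(T)|^2=2\int_0^T\langle By,y\rangle\,dt\geq\frac cT|v|^2 .
$$
Therefore $|e^{T\Phi(\xi)}|\leq e^{-c/T}$. By iteration,
$$
|e^{t\Phi(\xi)}|\leq e^{-\frac cT\lfloor t/T\rfloor}\leq e^{c}e^{-ct/T^2}.
$$
As $T^{-2}\geq\nu(\xi)/4$, this proves (\ref{pt1}).\qed

\section{Appendix B (the damped variable)}
We show that $(I-\cP)U$ need not decay faster than $U-\bar U$ when (\ref{flat}) fails. Consider the linear system
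$$
\rho_t+\nabla\cdot\mathbf m=0,\qquad\mathbf m_t+\nabla\rho=-\mathbf m ,
$$
written in the unknown $U=S(\rho,\mathbf m)=(\rho,\mathbf m+\rho e_1)$, with $\bar U=0$. Then $\cM=\R\times\{0\}$ and $(I-\cP)U=(0,\mathbf m+\rho e_1)$.

Take $\eta=(\rho^2+|\mathbf m|^2)/2$. Then $H^{-1}=SS^\top$, the matrices $A^jH^{-1}$ are symmetric, and $G(U)=-(I-\cP)W(U)$. So $\eta$ is an entropy. The [SK] condition is invariant under linear changes of the unknown, and it is immediate in the variables $(\rho,\mathbf m)$.

For $|\xi|\leq1/4$, let $\lambda=\lambda(\xi)$ be the smaller root of $\lambda(1-\lambda)=|\xi|^2$, so that $0\leq\lambda\leq2|\xi|^2$. For $s,\varepsilon>0$, the formulas
$$
\hat\rho(t,\xi)=\varepsilon|\xi|^{s-n/2}e^{-\lambda t}\,\mathbf 1_{\{|\xi|\leq1/4\}},\qquad
\hat{\mathbf m}(t,\xi)=-\frac{i\xi}{1-\lambda}\,\hat\rho(t,\xi)
$$
define a real solution with $E_0\lesssim\varepsilon$. Since $\hat\rho$ is real and $\hat{\mathbf m}$ is imaginary, $|\hat{\mathbf m}+\hat\rho e_1|\geq|\hat\rho|$. Integrating over $|\xi|\leq\frac14(1+t)^{-1/2}$, we find
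$$
\|(I-\cP)U(t)\|_{L^2}\geq\|\rho(t)\|_{L^2}\geq c\,\varepsilon(1+t)^{-s/2}.
$$
Thus (\ref{main2}) fails for $(I-\cP)U$, however small $\varepsilon$ is. The example also shows that the rate in (\ref{main1}) is attained for $\ell=0$.

\end{document}
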